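\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}

\title{Extended Quark Modes, the Chiral Condensate,\\ and the Berry Connection in Lattice QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A metal and an Anderson insulator can have the same density of states. They differ in the extent of their wave functions, and hence in their response to transport around the Brillouin zone. The chiral condensate of QCD is a density of states, and it has been argued that the quark modes behind it must be extended if pions are to propagate. We prove this in lattice gauge theory with two dynamical staggered fields, at every coupling and temperature. Modes of size $R$ contribute at most $O((mR^2)^{1/3})$ to the condensate. In a volume $V$, and for $m=O(1/V)$, modes with eigenvalue $O(1/V)$ have inverse participation ratio $O(1/V)$ and are individually equidistributed. The single-point Berry phase of the condensate modes behaves as in a metal, and localization cannot remove the Goldstone pole. Corresponding bounds on the participation ratio hold for two flavors of Wilson quarks.
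\end{abstract}

\section{Introduction}

The Banks--Casher relation \cite{BC} ties the chiral condensate to the number of near-zero Dirac modes, but says nothing about their shape. Thacker \cite{Thacker} compared the QCD vacuum to a topological insulator, with a Berry phase that measures polarization and with pion propagation in the role of conduction. The dynamical premise of that picture is that the condensate modes are delocalized, which he attributed to their being surface modes on extended Chern--Simons membranes. Here I prove the premise in a quantitative form, without any model of the vacuum.

Symmetry alone cannot give this result. In a disordered system, localized states can produce an order parameter without a Goldstone boson \cite{MS}. Golterman and Shamir \cite{GS} identified this mechanism in quenched QCD. They argued from the K\"all\'en--Lehmann representation that it is absent in the unquenched theory at zero temperature. Giordano \cite{G22} showed that at finite temperature a finite density of localized near-zero modes would leave an ``anomalous remnant'' in the Ward identity, which could remove the pions, and he left this possibility open. His later constraints on localization \cite{G24} concern the chirally symmetric phase. The diffusive description of the broken phase \cite{Janik,OV} predicts extended modes, with a Thouless energy of order $L^{-2}$ in a box of side $L$. There is also a heuristic argument that the quark determinant suppresses localized modes \cite{VW}. None of these gives a bound on the eigenfunctions.

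On the rigorous side, Salmhofer and Seiler \cite{SS} used reflection positivity \cite{OS} and infrared bounds \cite{FSS,FILS} to prove chiral symmetry breaking at infinite coupling. Such methods have recently been applied to Gross--Neveu models \cite{FG}. A recent preprint \cite{OAI} obtains extended states for the Anderson model, for weak and independent disorder. The disorder in QCD is not independent and need not be weak. I will use the method of \cite{FSS,FILS}, with a source chosen so that it controls the eigenfunctions themselves.

To state the results, take a four-dimensional periodic lattice with even sides $L_\mu\ge4$, largest side $L$, and $V$ sites. The gauge group is compact and connected. The quarks lie in a unitary representation of dimension $N$ and are antiperiodic in all directions. The staggered operator has entries
\[
D_{x,x+\mu}=(-1)^{x_1+\dots+x_{\mu-1}}\,U_{x,x+\mu},\qquad D_{x+\mu,x}=-(D_{x,x+\mu})^\dagger .
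\]
It anticommutes with $\epsilon_x=(-1)^{x_1+\dots+x_4}$. Averages $\langle\cdot\rangle=\langle\cdot\rangle_m$ are taken in the measure
\begin{equation}\label{measure}
Z_m^{-1}\,\det(D+m)^2\,\exp\Big(\frac\beta N\sum_{\rm plaq}\re\tr U_{\rm plaq}\Big)\,dU,\qquad \beta\ge0,\quad m\ge0 .
\end{equation}
Let $\psi_n$ be orthonormal eigenmodes of $iD$, with eigenvalues $\lambda_n$, densities $\rho_n(x)=|\psi_n(x)|^2$, and inverse participation ratios $I_n=\sum_x\rho_n(x)^2$. With $S=(D+m)^{-1}$, the condensate is
\[
\Sigma=\langle\tr S_{xx}\rangle=\frac1V\Big\langle\sum_n q_n\Big\rangle,\qquad q_n=\frac m{m^2+\lambda_n^2}.
\]
Let $P_\delta$ project on the modes with $|\lambda_n|\le\delta$, and let $\cN(\delta)$ be their number.

We probe these modes with a complex function $h(x)=\sum_ph_pe^{ipx}$ that obeys $|h|\le1$ and has zero sum on each sublattice. Thus $h_p=0$ at $p=0$ and at $p=\pi\equiv(\pi,\pi,\pi,\pi)$. Its length scale $\ell_h$ is defined by
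\[
\ell_h^2=\sum_{p\ne0,\pi}|h_p|^2\ell_p^2,\qquad
\ell_p^2=\frac12\Big(\frac1{\hat p^2}+\frac1{16-\hat p^2}\Big),\qquad
\hat p^2=\sum_\mu(2-2\cos p_\mu).
\]
Write $\|\cdot\|_2$ for the Hilbert--Schmidt norm and put $m_*=\max\{m,1/(NV)\}$. The main result is the following. \emph{For all $\beta$, $m$ and $L_\mu$ as above, and all $\delta\ge m_*$,}
\begin{align}
\langle\cN(\delta)\rangle&\le2NV\delta,\label{wegner}\\
\big\langle\|P_\delta\,h\,P_\delta\|_2^2\big\rangle&\le12NV\delta\,
\min\Big\{(\delta\ell_h^2)^{1/3},\ \frac{\delta^2}{m_*^2}\,\delta\ell_h^2\Big\}.\label{main}
\end{align}
A nonzero Banks--Casher density means that $\cN(\delta)$ is of order $V\delta$. If these modes were localized on scales below $\ell_h$, the left side of (\ref{main}) would be of the same order. The inequality says that it is much smaller once $\delta$ lies below the Thouless scale $\ell_h^{-2}$. This remains true when the sea quarks are exactly massless.

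Section 2 derives the required inequality for the quark determinant. Section 3 proves (\ref{wegner}) and (\ref{main}) and applies them to single modes, to the Berry connection, and, in part, to Wilson quarks. Section 4 treats the pion and gives a range of theories in which no assumption about the condensate is needed.

All statements are at fixed lattice spacing, in lattice units. They do not cover rooted or overlap quarks, and they do not decide whether the membranes of \cite{Thacker} exist. At fixed $m>0$ they bound the localization length from below, but do not show that it is infinite. I do not claim that the exponent $1/3$ is optimal.

\section{Reflection positivity, complex masses, and the quark determinant}

Cut the lattice into the half $0\le x_1<L_1/2$ and its mirror image under $x_1\to-1-x_1$, and identify the two halves by this reflection. Each boundary site meets exactly one cut link, so a gauge transformation sets all cut links to the identity. Put the antiperiodic sign on the links between $x_1=-1$ and $x_1=0$. The Dirac matrix, with arbitrary complex masses on the sites, then has the form
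\begin{equation}\label{block}
\mathcal K=\begin{pmatrix}K&\Pi\\-\Pi'&K'^\dagger\end{pmatrix}.
\end{equation}
Here $\Pi=\Pi'$ projects on the two boundary layers; we keep separate symbols for later use. The matrix $K$ is the Dirac matrix of the first half. The matrix $K'$ is built in the same way from the reflected links and the \emph{complex conjugates} of the reflected masses of the second half. This is because the reflection reverses the sign of every hopping term, and $-D=D^\dagger$.

The same form holds for every such cut in every direction. Indeed, the staggered signs have product $-1$ around each plaquette and, including the boundary condition, around each straight cycle. Any two sign patterns with this property differ by a redefinition $\psi(x)\to\pm\psi(x)$. For the same reason, gauge invariant averages such as $\langle\tr S_{xx}\rangle$ are translation invariant.

Let $g=\Pi'K^{-1}\Pi$, and let $\Gamma(g)=\bigoplus_k\Lambda^kg$ be its action on fermionic Fock space. Define
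\[
\Psi(K)=\det K\ \Gamma(g).
\]
By Jacobi's identity the entries of $\Psi(K)$ are signed minors of $K$, so the formulas below extend by continuity to singular $K$. The Schur complement formula gives
\begin{equation}\label{factor}
\det\mathcal K=\overline{\det K'}\,\det K\,\det(1+g'^\dagger g)=\Tr\Psi(K')^\dagger\Psi(K).
\end{equation}

We need the response of $\Psi$ to a change of $K$ on the boundary. Let $e_i$ and $e_j$ be basis vectors in the ranges of $\Pi'$ and $\Pi$, and let $c_i$ be the Fock annihilation operators. Then
\begin{equation}\label{insert}
\Psi(K+\xi e_je_i^\dagger)=\Psi(K)+\xi\,c_i\Psi(K)c_j^\dagger .
\end{equation}
To check this, apply the rank-one formulas for the determinant and the inverse. For index sets $I,J$, the $(I,J)$ entry of the left side becomes
\[
\det K\,\det\begin{pmatrix}1+\xi g_{ij}&\xi g_{iJ}\\ g_{Ij}&g_{IJ}\end{pmatrix}
=\det K\,\big(\det g_{IJ}+\xi\det g_{iI,jJ}\big),
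\]
which is the entry of the right side.

A boundary mass therefore acts through the maps $a_i:X\mapsto c_iXc_i^\dagger$. In the Hilbert--Schmidt inner product, $a_i$ is a partial isometry with $a_i^2=0$. It commutes with $a_j$ and $a_j^\dagger$ for $j\ne i$. Suppose that we add a mass $\xi$ at the first-half end of a cut link and $-\bar\xi$ at its other end. By (\ref{factor}) and (\ref{insert}), this inserts $(1-\bar\xi a_i^\dagger)(1+\xi a_i)$ for each of the $N$ colors. That operator is a direct sum of an identity and of blocks
\[
\begin{pmatrix}1&\xi\\-\bar\xi&1-|\xi|^2\end{pmatrix}.
\]
Each block has determinant $1$ and squared Hilbert--Schmidt norm $2+|\xi|^4$. Its larger singular value $s$ thus satisfies $2\sinh\log s=|\xi|^2$, and the operator norm obeys
\begin{equation}\label{norm}
\|(1-\bar\xi a_i^\dagger)(1+\xi a_i)\|\le e^{|\xi|^2/2}.
\end{equation}

Now integrate over the gauge field. The cut plaquettes give the kernel
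\[
k(U',U)=\exp\Big(\frac\beta N\sum_b\re\tr U_bU_b'^\dagger\Big),
\]
where $b$ runs over the links within the boundary layers. This is the exponential of an inner product, so it is positive semidefinite for $\beta\ge0$. Hence
\[
(F',F)=\int dU'dU\,k(U',U)\Tr F'(U')^\dagger F(U)
\]
is a positive semidefinite form. The partition function is $(\Phi,\Phi)$, where $\Phi$ is the tensor product of the two flavor factors $\Psi$, multiplied by the plaquette weight of one half. Let $O$ be an operator on the values of $F$ that does not depend on the links. Then $\|O\|^2-O^\dagger O$ is the square of another such Hermitian operator, so the Schwarz inequality gives
\begin{equation}\label{schwarz}
|(F',OF)|^2\le\|O\|^2\,(F',F')\,(F,F).
\end{equation}

The first consequence is a bound on the condensate. The real number $\langle S_{ii}\rangle$ equals $(\Phi,a_i\Phi)/(\Phi,\Phi)$, and $\|a_i+a_i^\dagger\|=1$. Therefore $\Sigma\le N/2$. Since $\partial_m\log Z_m=2V\Sigma$, we obtain $Z_\eta/Z_m\le e^{NV(\eta-m)}$ for $\eta\ge m$. The weight $\det(D+m)^2=\prod_n(m^2+\lambda_n^2)$ increases with $m$. So for every function $F(U)\ge0$,
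\begin{equation}\label{reweight}
\langle F\rangle_m\le e^{NV(\eta-m)}\langle F\rangle_\eta\qquad(\eta\ge m).
\end{equation}

The second consequence is a Gaussian bound. For each flavor $f$ and link $b$, choose a complex number $\zeta_b^f$. Add $\zeta_b^f$ to the mass at the even end of $b$, and $-\bar\zeta^f_b$ to the mass at the odd end. Call the resulting partition function $Z(\zeta)$, and set
\[
z(\zeta)=|Z(\zeta)|\exp\Big(-\frac N2\sum_{f,b}|\zeta^f_b|^2\Big).
\]
For a given cut, let $\zeta^+$ equal $\zeta$ in the first half, minus the mirror image of this in the second half, and zero on the cut links. Define $\zeta^-$ in the same way from the second half. The reflection exchanges even and odd sites, so $\zeta^\pm$ put complex conjugate masses on mirror sites. Thus $Z(\zeta^\pm)$ are the two squared norms in (\ref{schwarz}), and (\ref{norm}) gives
\[
z(\zeta)^2\le z(\zeta^+)\,z(\zeta^-).
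\]

Since $Z(\zeta)$ is a polynomial in $\zeta$ and $\bar\zeta$, the function $z$ attains its maximum. Choose a maximizer with as few nonzero entries as possible. If it has a nonzero entry, cut through that link. Both $\zeta^\pm$ are then maximizers, and one of them has fewer nonzero entries, which is a contradiction. Hence $z(\zeta)\le z(0)=Z_m$.

Finally, let $j^f$ be complex functions with zero sum, and let $\Delta$ be the scalar lattice Laplacian. Write $\|j\|_{-1}^2=\sum_x\bar j_x\,((-\Delta)^{-1}j)_x$. Take $u^f=(-\Delta)^{-1}j^f$ and $\zeta_b^f=u^f_x-u^f_y$, with $x$ the even end of $b$. The mass shift $\tilde j^f$ is then $j^f$ on even sites and $\bar j^f$ on odd sites. For any $\eta>0$ we have proved
\begin{equation}\label{gauss}
\bigg|\Big\langle\prod_{f=1,2}\frac{\det(D+\eta+\tilde j^f)}{\det(D+\eta)}\Big\rangle_\eta\bigg|
\le\exp\Big(\frac N2\sum_f\|j^f\|_{-1}^2\Big).
\end{equation}

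\section{Extended modes, polarization, and the Brillouin zone}

We first count the modes. Let $\delta\ge m$ with $\delta>0$, and raise the mass from $m$ to $3\delta$. Every factor $m^2+\lambda_n^2$ increases, and those with $|\lambda_n|\le\delta$ increase at least fivefold. Therefore
\begin{equation}\label{expwegner}
\big\langle5^{\cN(\delta)}\big\rangle_m\le Z_{3\delta}/Z_m\le e^{3NV\delta}.
\end{equation}
Jensen's inequality and $3/\log5<2$ give (\ref{wegner}).

To see the shape of the modes, we need a source whose effect on the determinant has a definite sign. Let $\phi$ be real, supported on the even sites, and of zero sum. Choose $j^1=i\phi$ and $j^2=-i\phi$. In even--odd blocks,
\[
D=\begin{pmatrix}0&C\\-C^\dagger&0\end{pmatrix},\qquad
\det(D+\eta\pm i\phi)=\det(\eta^2+CC^\dagger\pm i\eta\phi).
\]
Put $A=\eta(\eta^2+CC^\dagger)^{-1}$ and $Y=A^{1/2}\phi A^{1/2}$. The two determinant ratios in (\ref{gauss}) are $\det(1\pm iY)$, and $Y$ is Hermitian. Thus
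\begin{equation}\label{master}
\big\langle\det(1+Y^2)\big\rangle_\eta\le e^{N\|\phi\|_{-1}^2}.
\end{equation}
Every eigenvalue of $Y$ now contributes a factor of at least $1$, so no cancellation between modes can occur. This is the step that needs two flavors.

The projector $P_\delta$ is a function of $D^2$ and so preserves the sublattices. Its even block $P^e$ projects on $CC^\dagger\le\delta^2$. Split $h$ into four real pieces $v$, namely its real and imaginary parts on each sublattice. Then
\begin{equation}\label{pieces}
\|P_\delta hP_\delta\|_2^2=\sum_v\|P_\delta vP_\delta\|_2^2,\qquad
\sum_v\|v\|_{-1}^2=\tfrac12\big(\|h\|_{-1}^2+\|\epsilon h\|_{-1}^2\big)=V\ell_h^2 .
\end{equation}
Consider an even piece; the odd pieces are treated identically. For $m\le\eta\le\delta$ and $\eta>0$, set
\[
\phi=v/\alpha,\qquad\alpha=\frac\eta{\eta^2+\delta^2}\ge\frac\eta{2\delta^2}.
\]
Then $P^evP^e=RYR$, where $R=\alpha^{1/2}A^{-1/2}P^e$ has norm at most $1$. The singular values $s_k$ of $P^evP^e$ are therefore bounded by those of $Y$. They are also at most $1$, so $1+s_k^2\ge2^{s_k^2}$. In every configuration we thus have
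\begin{equation}\label{pointwise}
\|P_\delta vP_\delta\|_2^2\le\Tr Y^2,\qquad 2^{\|P_\delta vP_\delta\|_2^2}\le\det(1+Y^2).
\end{equation}

Combine the second inequality with (\ref{reweight}), (\ref{master}) and Jensen's inequality, and sum over the four pieces. This gives
\begin{equation}\label{balance}
\log2\ \big\langle\|P_\delta hP_\delta\|_2^2\big\rangle_m\le4NV\Big(\eta-m+\frac{\delta^4\ell_h^2}{\eta^2}\Big).
\end{equation}
If $0<\delta\ell_h^2\le1$, put $\eta_0=\delta(\delta\ell_h^2)^{1/3}$ and choose $\eta=\max\{m,\eta_0\}\le\delta$. The right side is then at most $8NV\eta_0$. Since $8/\log2<12$, this is the first bound in (\ref{main}). If $\delta\ell_h^2>1$, that bound follows from (\ref{wegner}), because $\|P_\delta hP_\delta\|_2^2\le\cN(\delta)$.

For the second bound, replace $\phi$ by $t\phi$ in (\ref{master}) and let $t\to0$. This gives $\langle\Tr Y^2\rangle_\eta\le N\|\phi\|_{-1}^2$. Take $\eta=m_*$, for which the factor in (\ref{reweight}) is at most $e$. The first inequality in (\ref{pointwise}) and (\ref{pieces}) give
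\[
\big\langle\|P_\delta hP_\delta\|_2^2\big\rangle_m\le4e\,NV\ell_h^2\,\delta^4/m_*^2 .
\]
Since $4e<12$, the proof of (\ref{main}) is complete.

We now turn to single modes. The function $\det D$ is real analytic on a connected manifold and is nonzero at $U=1$. So almost surely $D$ has no zero eigenvalue, and each mode has half its weight on each sublattice. With $\hat\rho_n(p)=\sum_xe^{ipx}\rho_n(x)$, Parseval's identity then reads
\begin{equation}\label{parseval}
I_n-\frac1V=\frac1V\sum_{p\ne0,\pi}|\hat\rho_n(p)|^2 .
\end{equation}
The $\hat\rho_n(p)$ with $|\lambda_n|\le\delta$ are the diagonal entries of $P_\delta e^{ipx}P_\delta$. The right side of (\ref{main}) is increasing and concave in $\ell_h^2$. On averaging over $p$ we may therefore replace $\ell_p^2$ by
\[
W=\frac1V\sum_{p\ne0}\frac1{\hat p^2}.
\]
This quantity is bounded uniformly on lattices $L^3\times L_4$ with $L_4\le L$, which covers both zero and finite temperature.

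Take $\delta=\kappa/(NV)$ with $\kappa\ge1$, and any $0\le m\le\delta$. Then, for every fixed set of sites $\Omega$,
\begin{align}
\Big\langle\sum_{|\lambda_n|\le\delta}I_n\Big\rangle&\le\frac{2\kappa+12\kappa^4W/N}V,\label{ipr}\\
\Big\langle\sum_{|\lambda_n|\le\delta}\Big(\sum_{x\in\Omega}\rho_n(x)-\frac{|\Omega|}V\Big)^2\Big\rangle&\le\frac{\kappa^4L^2}{NV}.\label{que}
\end{align}
The first line follows from (\ref{wegner}), (\ref{main}) and (\ref{parseval}). For the second, let $h$ be the indicator of $\Omega$ minus its mean on each sublattice, and use $\ell_h^2\le\max_p\ell_p^2\le L^2/16$.

Since $I_n\ge1/V$ always, (\ref{ipr}) has the best possible order in $V$. Equation (\ref{que}) is quantum unique ergodicity. With probability tending to one, \emph{every} mode in the window gives $\Omega$ the weight $|\Omega|/V+o(1)$. On an $L^4$ lattice this holds as long as $\kappa\ll L^{1/2}$.

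Next let the volume be large at fixed mass, $m\ge1/(NV)$, and ask which modes carry the condensate. For numbers $X_n\ge0$, put $F(\delta)=\sum_{|\lambda_n|\le\delta}X_n$. Then
\begin{equation}\label{layer}
\sum_nq_nX_n=\int_0^\infty\frac{2m\delta\,F(\delta)}{(m^2+\delta^2)^2}\,d\delta
\le\frac{F(m)}{2m}+\int_m^\infty\frac{2m\,F(\delta)}{\delta^3}\,d\delta .
\end{equation}
Inserting the first bound of (\ref{main}) gives
\begin{equation}\label{share}
\frac1V\Big\langle\sum_nq_n|\hat\rho_n(p)|^2\Big\rangle\le42N(m\ell_p^2)^{1/3},\qquad
\frac1V\Big\langle\sum_nq_n\Big(I_n-\frac1V\Big)\Big\rangle\le42N(mW)^{1/3}.
\end{equation}
By the second inequality, modes of bounded participation volume $1/I_n$ carry none of the condensate in the chiral limit, whatever their shape.

The first inequality also excludes modes that are localized in only one direction. Suppose that a mode has $3/4$ of its weight in a slab of thickness $R\ge1$, normal to an axis with $L_\mu\ge4\pi R$. The position of the slab may depend on the mode and on the gauge field. There is an allowed momentum along that axis with $1/(2R)\le p\le1/R$. For this momentum,
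\[
|\hat\rho_n(p)|\ge\tfrac34\cos\tfrac12-\tfrac14>\tfrac25,\qquad\ell_p^2\le\pi^2R^2 .
\]
All such modes together contribute at most $600N(mR^2)^{1/3}$ to $\Sigma$. A condensate therefore cannot be made of modes bound to single instantons, or to single flat membranes, of thickness $R\ll m^{-1/2}$. If it arises from surface modes as in \cite{Thacker}, these must spread across the membranes as well as along them.

A condensate also guarantees that the modes in question exist. By (\ref{wegner}) and (\ref{layer}), the modes with $|\lambda_n|>\kappa m$ contribute at most $4N/\kappa$ to $\Sigma$, for $\kappa\ge1$. Each remaining mode has $q_n\le1/m$. With $\kappa=8N/\Sigma$ we obtain
\begin{equation}\label{exist}
\langle\cN(\kappa m)\rangle\ge\tfrac12\Sigma mV .
\end{equation}

This lets us determine how the condensate modes respond to transport around the Brillouin zone. Multiply the links along an axis of length $L$ by $e^{ik}$, and let $p=2\pi/L$. Then $D(k+p)=e^{-ipx}D(k)e^{ipx}$, so $0\le k\le p$ is a Brillouin zone, as in \cite{Thacker}. Let $P=P_{\kappa m}$ and $\cN=\Tr P$. The overlap matrix for one circuit of the zone is
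\[
\cB=Pe^{ipx}P .
\]
The phase of $\det\cB$ is Resta's single-point form \cite{Resta} of the Berry phase polarization \cite{KV}. In an insulator, $\|\cB\|_2^2/\cN\to1$. Here (\ref{main}) and (\ref{exist}) give
\begin{equation}\label{berry}
\frac{\langle\|\cB\|_2^2\rangle}{\langle\cN\rangle}\le3\kappa^5m\ell_p^2\le\frac3{16}\Big(\frac{8N}\Sigma\Big)^5mL^2 .
\end{equation}
The ratio tends to zero if $mL^2\to0$ while $\Sigma$ stays bounded below. This is the metallic side of the criterion of \cite{Resta}. The statement is independent of the basis, so no recombination of these modes yields localized Wannier functions.

Equivalently, let $P(k)$ be any smooth family of projectors joining $P$ to $e^{-ipx}Pe^{ipx}$. Since $\|P(p)-P(0)\|_2^2=2(\cN-\|\cB\|_2^2)$, the Schwarz inequality gives
\[
\frac1p\int_0^p\tfrac12\|\partial_kP\|_2^2\,dk\ \ge\ \frac{L^2}{4\pi^2}\big(\cN-\|\cB\|_2^2\big).
\]
The left side is the quantum metric that measures the variance of the polarization \cite{SWM}. Per mode it is bounded in an insulator. In the regime above it grows at least as $L^2$.

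Two staggered fields describe eight continuum flavors, so it is useful to have the participation ratio bounds for two Wilson flavors as well. Let $Q_\mu^\pm=(1\pm\gamma_\mu)/2$. Let $D_W$ have any real constant on the diagonal, and hopping terms $-Q_\mu^\mp U$ from $x$ to $x\pm\mu$. The two flavors have matrices $D_W\pm im\gamma_5$, where $m\ge0$ is a twisted mass. Now let $\lambda_n$ and $\psi_n$ refer to $H=\gamma_5D_W$. The weight is again $\prod_n(m^2+\lambda_n^2)$.

Conjugate the second half of the lattice by $\gamma_1$. This reverses the other $\gamma_\mu$ and $\gamma_5$, and brings each flavor to the form (\ref{block}). On the layer $x_1=0$ we have $\Pi=Q_1^+$ and $\Pi'=Q_1^-$. On the other boundary layer the two are interchanged. The propagators are $(H\pm im)^{-1}\gamma_5$, and $\gamma_5$ maps the range of $\Pi'$ onto that of $\Pi$. So for $x$ in the appropriate layer,
\[
\tau_\pm=\tr Q_1^\pm(H+im)^{-1}_{xx}
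\]
is a sum of $2N$ insertions of the type (\ref{insert}) for the first flavor, each of norm at most $1$. The same insertions for the second flavor give $\bar\tau_\pm$. By (\ref{schwarz}) and translation invariance, $\langle|\tau_\pm|^2\rangle\le4N^2$ at every site. Since $\sum_nq_n\rho_n(x)=-\im(\tau_++\tau_-)$, we find for $m>0$
\begin{equation}\label{wilson0}
\frac1V\Big\langle\sum_nq_n\Big\rangle\le4N,\qquad\frac1V\Big\langle\sum_nq_n^2I_n\Big\rangle\le16N^2 .
\end{equation}
The first bound gives (\ref{reweight}) and (\ref{expwegner}) with $8N$ in place of $N$, and hence $\langle\cN(\delta)\rangle\le15NV\delta$. It follows that
\begin{equation}\label{wilson}
\Big\langle\sum_{|\lambda_n|\le\kappa/(NV)}I_n\Big\rangle\le\frac{64e^8\kappa^4}V,\qquad
\frac1V\Big\langle\sum_nq_nI_n\Big\rangle\le62N(Nm)^{1/3}.
\end{equation}
The first inequality holds for $\kappa\ge1$ and $0\le m\le\kappa/(NV)$. It comes from (\ref{wilson0}) at mass $m_*$, where $q_n\ge m_*/(2\delta^2)$ for $|\lambda_n|\le\delta=\kappa/(NV)$, followed by reweighting. The second holds for $0<m\le1/N$. There the modes with $|\lambda_n|\le\kappa m$ contribute at most $16N^2(1+\kappa^2)m$, the others contribute at most $30N/\kappa$, and we choose $\kappa=(Nm)^{-1/3}$. Thus localized modes carry no condensate in two-flavor Wilson QCD, at any coupling, bare mass or temperature. I have not proved (\ref{que}) for Wilson quarks.

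\section{Pions as waves of the extended modes}

Return to staggered quarks, with $m>0$. The flavor nonsinglet pion correlator is $G(x)=\langle\|S_{x0}\|_2^2\rangle$. Since $S^\dagger S=(S+S^\dagger)/2m$, its Fourier transform obeys $\hat G(0)=\Sigma/m$.

Let $\phi$ be real with zero sum, now on the whole lattice. The choices $j^{1,2}=\pm i\phi$ and $j^{1,2}=\pm\phi$ in (\ref{gauss}) bound the averages of $\det(1+(S\epsilon\phi)^2)$ and $\det(1-(S\phi)^2)$. Expand to second order in $\phi$ and use $\epsilon S\epsilon=S^\dagger$. This shows that the quadratic forms with kernels $G(x-y)$ and $-\epsilon_x\epsilon_yG(x-y)$ are both at most $N\|\phi\|_{-1}^2$. Hence
\begin{equation}\label{IR}
-\frac N{16-\hat p^2}\le\hat G(p)\le\frac N{\hat p^2}\qquad(p\ne0,\pi).
\end{equation}
The probability distribution $mG(x)/\Sigma$ therefore has Fourier transform at most $Nm/(\Sigma\hat p^2)$. It spreads at least over the diffusive distance $(\Sigma/Nm)^{1/2}$, up to a constant.

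The axial current correlator is $J_\mu(x)=\langle\re\tr (S_{x0})^\dagger D_{x,x+\mu}S_{x+\mu,0}\rangle$. Multiply the $(x,0)$ block of $(D+m)S=1$ by $(S_{x0})^\dagger$, take the real part of the trace, and Fourier transform. The result is the Ward identity
\[
\sum_\mu(1-e^{-ip_\mu})\hat J_\mu(p)=\Sigma-m\hat G(p).
\]
The chiral limit of the last term is the remnant of \cite{GS,G22}. By (\ref{IR}),
\begin{equation}\label{goldstone}
\Big|\sum_\mu(1-e^{-ip_\mu})\hat J_\mu(p)-\Sigma\Big|\le\frac{Nm}{\hat p^2}\qquad(0<\hat p^2\le8).
\end{equation}
So the remnant vanishes at every coupling and temperature, and the Goldstone singularity appears with the full condensate as its coefficient.

Only the lower bound on the number of modes depends on there being a condensate. For completeness we exhibit one, following the strategy of \cite{SS} of comparing an infrared bound with a Schwinger--Dyson equation. Take fundamental quarks of $SU(N)$ with $N\ge20$, an $L^4$ lattice, and $0\le\beta\le1$. No attempt is made to optimize this range.

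For neighbors $x,y$, put
\[
M=D_{xy}S_{yx},\qquad\tilde S=U_{xy}S_{yy}U_{xy}^\dagger,\qquad X=\tr S_{xx}\tr S_{yy}.
\]
The matrices $S_{xx}$ and $\tilde S$ are positive. Under $U_{xy}\to e^{itT}U_{xy}$, the derivatives at $t=0$ are
\[
\dot M=i(TM-MTM-\tilde STS_{xx}),\qquad\partial_t\log\det(D+m)=i\tr T(M-M^\dagger).
\]
Integrate the derivative of $\tr TM$ by parts in the Haar measure. Sum over an orthonormal basis of generators, for which $\sum_TT_{ab}T_{cd}=\delta_{ad}\delta_{bc}-\delta_{ab}\delta_{cd}/N$. This gives
\begin{align*}
\Big(N-\frac1N\Big)\langle\tr M\rangle=\Big\langle&(\tr M)^2+2\|M\|_2^2-\Big(2+\frac1N\Big)\tr M^2+X\\
&-\frac1N\tr\tilde SS_{xx}-\frac2N\big(|\tr M|^2-(\tr M)^2\big)+E\Big\rangle .
\end{align*}
Here $E$ comes from the six plaquettes on the link, and
\[
|E|\le6\beta N^{-1/2}\|M\|_2\le\tfrac12\|M\|_2^2+18/N .
\]
The other two terms on the second line have nonpositive real part. Also $|\tr M|^2\le N\|M\|_2^2$ and $|\tr M^2|\le\|M\|_2^2$. Average over the eight neighbors $y$, using $\sum_y\tr M=N-m\tr S_{xx}$. With $\bar G$ the mean of $G$ over the neighbors of the origin, we get
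\begin{equation}\label{SD}
\Big(N-\frac1N\Big)\frac{N-m\Sigma}8\le\Big(N+\frac92+\frac1N\Big)\bar G+\frac{18}N+\langle X\rangle .
\end{equation}

To bound $\langle X\rangle$, cut through the link $xy$. Differentiating one determinant with respect to the masses at $x$ and $y$ multiplies it by $X+\|S_{xy}\|_2^2$. Doing this for both flavors inserts an operator of norm at most $N^4$. So $\langle X^2\rangle\le N^4$ by (\ref{schwarz}). Since $\langle X^{1/2}\rangle\le\Sigma$, H\"older's inequality gives $\langle X\rangle\le N^{4/3}\Sigma^{2/3}$.

To bound $\bar G$, put $c(p)=\frac14\sum_\mu\cos p_\mu$, so that $\bar G=V^{-1}\sum_pc(p)\hat G(p)$. By (\ref{IR}) and $|\hat G(\pi)|\le\hat G(0)$,
\[
\bar G\le\frac{2\Sigma}{mV}+\frac N{8V}\sum_{p\ne0,\pi}\frac{|c|}{1-|c|}.
\]
The normalized integral $w=\int(1-c)^{-1}=\int(1-c^2)^{-1}$ over the Brillouin zone equals $1.2394\ldots$ \cite{Montroll}. By the Schwarz inequality,
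\[
\int\frac{|c|}{1-|c|}=\int\frac{|c|+c^2}{1-c^2}\le\sqrt{w(w-1)}+w-1<0.79 .
\]
Thus $\bar G\le2\Sigma/(mV)+0.79N/8$ for large $L$. On inserting this in (\ref{SD}), the terms without $\Sigma$ leave an excess on the left of $(0.21N^2-3.555N-1.79-144/N)/8$. This exceeds $0.48$ for $N\ge20$. Therefore
\[
0.48\le\frac{Nm\Sigma}8+\frac{2(N+5)\Sigma}{mV}+N^{4/3}\Sigma^{2/3}.
\]
So $\Sigma$ is bounded below by a positive constant depending only on $N$, for all $1/(NV)\le m\le1$ and all large $L$.

In these theories nothing remains to be assumed. At $m=1/(NV)$, equation (\ref{exist}) bounds the mean number of modes with eigenvalue $O(1/V)$ from below, and (\ref{expwegner}) bounds its second moment. Such modes are therefore present with probability bounded away from zero. They fill the lattice by (\ref{ipr}) and (\ref{que}), and they are metallic by (\ref{berry}). When the volume is taken to infinity before $m\to0$, the condensate survives and (\ref{goldstone}) gives the massless pion.

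\end{document}
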